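\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal total positivity criteria are clusters}
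\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A total positivity criterion is a set of minors, or more generally of cluster variables, whose positivity at a complex point forces the positivity of all the others. Every extended cluster is a criterion of the smallest possible size. We prove the converse for all cluster algebras whose extended exchange matrix has full rank and primitive columns. In particular, the optimal criteria by minors for matrices and Grassmannians are exactly the maximal weakly separated collections. The same classification holds for totally positive bases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $m\times n$ matrix has $\binom{m+n}{m}-1$ minors, but the positivity of $mn$ well-chosen ones implies the positivity of all of them. Many such choices are known, and they were among the motivating examples for cluster algebras. This article determines all of them: every criterion of optimal size is a cluster.

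The proof starts from an arbitrary optimal criterion, with no algebraic structure assumed, and compares it with a fixed cluster. We show in turn that the two sets of functions define the same positive orthant, proportional volume forms, and two open tori in the same variety. A Poisson bracket then recovers the compatibility of the functions in the criterion.

\subsection{Scientific context}
A criterion with $n^2$ minors for $n\times n$ matrices was given by Gasca and Pe\~na \cite{GP}; see \cite{FZ00} for the history. Three larger families came later.

\begin{enumerate}
\item Reduced words give criteria for unipotent groups \cite{BFZ96}, and double reduced words give criteria for double Bruhat cells in complex semisimple groups \cite{FZ99}. These sets of minors are also \emph{totally positive bases}: they are algebraically independent, and the other minors under consideration are subtraction-free expressions in them.

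\item Leclerc and Zelevinsky \cite{LZ} introduced weak separation, and Scott \cite{Sc05} studied it for Grassmannians, in connection with positivity tests. By the work of Oh, Postnikov and Speyer \cite{OPS}, every maximal weakly separated collection is a criterion.

\item By Laurent positivity \cite{LS,GHKK}, every extended cluster in a cluster algebra of geometric type is a criterion for the positivity of all cluster variables.
\end{enumerate}

These results construct criteria. The converse problem asks whether there are any others of the same size. We are not aware of a previous solution, even for square matrices, or under the stronger assumption that the minors form a totally positive base. The closest results we know are the characterizations of clusters by pairwise compatibility \cite{OPS,CL}. They cannot be applied directly, because the definition of a criterion imposes no evident condition on a pair of its elements.

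\subsection{Main result}
Fix a seed of geometric type, with extended cluster $(x_1,\dots,x_N)$ and an $N\times r$ extended exchange matrix $\wB$ whose principal part is skew-symmetrizable. We count the frozen variables $x_{r+1},\dots,x_N$ among the cluster variables. Every cluster variable is a regular function on the torus $T=(\C^\times)^N$ with coordinates $x_i$. Let $P=\R_{>0}^N\subset T$; this is the set of points where all cluster variables are positive.

A set $\cF$ of functions on $T$ is a \emph{criterion} if
\begin{equation}\label{eq:criterion}
\{z\in T:\ f(z)\in\R_{>0}\text{ for all }f\in\cF\}=P.
\end{equation}
It is a \emph{real criterion} if \eqref{eq:criterion} holds with $T$ replaced by $(\R^\times)^N$.

\begin{mdframed}
\begin{mainthm}[Classification of optimal criteria]
Suppose that $\wB$ has rank $r$, and that the entries of each column of $\wB$ have greatest common divisor $1$. Let $\cF$ be a set of at most $N$ cluster variables. The following are equivalent:
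\begin{enumerate}
\item $\cF$ is an extended cluster.
\item Every cluster variable is a subtraction-free rational expression in $\cF$.
\item $\cF$ is a criterion.
\item $\cF$ is a real criterion, and it generates the field $\C(x_1,\dots,x_N)$.
\end{enumerate}
\end{mainthm}
\end{mdframed}

The hypothesis holds whenever the rows of $\wB$ span $\Z^r$. This covers principal coefficients for any exchange matrix, Grassmannians, and the cluster structures on braid varieties of any Lie type constructed in \cite{CGGLSS,GLSB} and shown to agree in \cite{CGGSSS}. For minors the result reads as follows; see Corollaries \ref{cor:grass} and \ref{cor:matrices}.

\begin{quote}
\emph{A set of at most $k(n-k)+1$ maximal minors certifies the positivity of all maximal minors of a complex $k\times n$ matrix if and only if it is a maximal weakly separated collection.}
\end{quote}

Condition (3) involves complex points, and it assumes nothing about the field generated by $\cF$. If only real points are tested, the second half of (4) cannot be dropped in general: Appendix \ref{app:real} gives a counterexample. We do not decide whether it can be dropped when $\cF$ consists of minors.

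Table \ref{table:steps} lists the steps of the proof. Theorems \ref{thm:birational} and \ref{thm:torus} apply to more general functions than cluster variables.

\begin{table}[h]
\caption{The comparison between an optimal criterion $f=(f_1,\dots,f_N)$ and the initial cluster.}\label{table:steps}
\begin{tabular}{|c|l|}
\hline
Proposition \ref{prop:proper} & The map $f:P\to P$ is proper\\ \hline
Proposition \ref{prop:trace} & The trace of the inverse Jacobian is constant\\ \hline
Theorem \ref{thm:birational} & The map $f$ is birational, with constant Jacobian\\ \hline
Theorem \ref{thm:torus} & The $f_i$ are coordinates on an open torus\\ \hline
Proposition \ref{prop:logcan} & The $f_i$ are log-canonical\\ \hline
Lemma \ref{lem:compatible} & Log-canonical cluster variables are compatible\\ \hline
\end{tabular}
\end{table}

\section{Comparison of positive orthants}\label{sec:orthants}

This section studies a criterion near the boundary of $P$. Only real points are used. The standard facts (A1)--(A4) on cluster algebras quoted below are stated in Appendix \ref{app:notation}.

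\subsection{Tropicalization}

\begin{definition}
A Laurent polynomial $g=\sum_m c_mx^m$ is \emph{positive} if it is nonzero and all $c_m$ are nonnegative real numbers. Its \emph{tropicalization} is the function
\[
\trop g(u)=\max\{\langle m,u\rangle: c_m\neq0\},\qquad u\in\R^N.
\]
For a tuple $f=(f_1,\dots,f_s)$ we write $\trop f=(\trop f_1,\dots,\trop f_s)$.
\end{definition}

Cluster variables are positive by (A1). The sign argument in the next proof is the one behind Br\"ocker's lower bound for the number of inequalities that define a basic open set; see \cite{ABR}.

\begin{prop}\label{prop:proper}
Let $f=(f_1,\dots,f_s)$ be positive Laurent polynomials that form a real criterion. Then:
\begin{enumerate}
\item The matrix $(\partial\log f_i/\partial\log x_j)$ has rank $N$ at some point of $P$. In particular $s\geq N$.
\item We have $\trop f(u)\neq0$ for all $u\neq0$.
\item The map $f:P\to\R_{>0}^s$ is proper.
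\end{enumerate}
\end{prop}

\begin{proof}
Call $u\in\R^N$ generic if, for each $i$, the maximum defining $\trop f_i(u)$ is attained at a single exponent $m_i$. This holds outside finitely many hyperplanes. For generic $u$, let $M(u)$ be the integer $s\times N$ matrix with rows $m_i$.

We claim that $M(u)$ is injective. Otherwise its kernel contains a primitive integer vector $w$. For $t\in\R$, consider the real point
\[
z(t)=\big((-1)^{w_1}e^{tu_1},\dots,(-1)^{w_N}e^{tu_N}\big).
\]
It is not in $P$, because some $w_j$ is odd. Since $\langle m_i,w\rangle=0$, we have
\[
f_i(z(t))=e^{t\langle m_i,u\rangle}(c_i+o(1))\qquad\text{as }t\to+\infty,
\]
with $c_i>0$. So all $f_i(z(t))$ are positive for large $t$, a contradiction.

The matrix in (1), evaluated at $e^{tu}$, tends to $M(u)$ as $t\to+\infty$. This proves (1). There are finitely many matrices $M(u)$. Hence any $u\in\R^N$ is a limit of generic vectors with a common matrix $M$, and $\trop f(u)=Mu$ by continuity. This proves (2).

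By (2) and homogeneity, $\|\trop f(u)\|\geq c\|u\|$ for some $c>0$. Since $f_i$ is positive, $\log f_i(e^u)-\trop f_i(u)$ is bounded on $\R^N$. This proves (3).
\end{proof}

\begin{example}\label{ex:running}
Our running example is the cluster algebra of type $A_2$ with no frozen variables. Its cluster variables are $x_1$, $x_2$ and
\[
x_3=\frac{1+x_2}{x_1},\qquad x_4=\frac{1+x_1+x_2}{x_1x_2},\qquad x_5=\frac{1+x_1}{x_2}.
\]
The pair $(x_3,x_4)$ is a cluster. The pair $(x_3,x_5)$ generates the same field, since $x_4=x_3x_5-1$. However, its tropicalization vanishes at $u=(1,1)$, so it is not a real criterion. Indeed, $x_3=x_5=1/2$ at the point $(-2,-2)$.
\end{example}

\subsection{Frozen variables}

\begin{cor}\label{cor:frozen}
A finite real criterion that consists of cluster variables contains every frozen variable.
\end{cor}

\begin{proof}
Let $x_j$ be frozen, and put $\nu(g)=-\trop g(-e_j)$, the lowest exponent of $x_j$ in $g$. For positive $g$ and $h$ we have $\nu(gh)=\nu(g)+\nu(h)$ and $\nu(g+h)=\min(\nu(g),\nu(h))$.

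We claim that $\nu$ vanishes on every cluster variable other than $x_j$. This holds in the initial seed. Suppose it holds in some seed, and let $zz'=M_++M_-$ be an exchange relation of that seed. At most one of the monomials $M_\pm$ involves $x_j$. Thus $\nu(M_++M_-)=0$, and $\nu(z')=0$. This proves the claim.

If $x_j$ were missing from the criterion, its tropicalization would vanish at $-e_j$. This contradicts Proposition \ref{prop:proper}(2).
\end{proof}

\section{Comparison of volume forms}\label{sec:forms}

The goal of this section is to prove that an optimal criterion defines a birational map. Throughout, $f=(f_1,\dots,f_N)$ is a real criterion that consists of $N$ positive Laurent polynomials. Set
\[
\Omega_x=\dlog x_1\wedge\dots\wedge\dlog x_N,\qquad
\Omega_f=\dlog f_1\wedge\dots\wedge\dlog f_N=J\,\Omega_x.
\]
The \emph{Jacobian} $J=\det(\partial\log f_i/\partial\log x_j)$ is a rational function, real and continuous on $P$. It is nonzero by Proposition \ref{prop:proper}(1). Hence the $f_i$ are algebraically independent, and
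\[
L=\C(f_1,\dots,f_N)\subset K=\C(x_1,\dots,x_N)
\]
is a finite extension. Let $d$ be its degree.

\subsection{The trace of the volume form}
We first show that the push-forward of $\Omega_x$ is a constant multiple of $\Omega_f$. Push-forwards of this kind are familiar from the theory of positive geometries \cite{ABL}.

\begin{prop}\label{prop:trace}
The element $\Tr_{K/L}(1/J)$ of $L$ is a constant.
\end{prop}

\begin{proof}
View $L$ as the function field of $Y=(\mathbb P^1)^N$, with coordinates $f_i$. Let $D\subset Y$ be a prime divisor, with valuation $v$. It suffices to show that the trace has no pole along $D$.

Let $E$ be a prime divisor over $D$ in the normalization of $Y$ in $K$. Denote its valuation by $w$ and its ramification index by $e$, and put
\[
a_E=\ord_E(\Omega_x)+1,\qquad a_D=\ord_D(\Omega_f)+1.
\]
We have $a_E\geq0$, since $\Omega_x$ is a wedge of logarithmic differentials. The ramification formula gives $\ord_E(\Omega_f)+1=e\,a_D$, and therefore
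\begin{equation}\label{eq:order}
w(1/J)=a_E-e\,a_D.
\end{equation}

We claim that if $a_E=0$, then some $w(f_i)$ is nonzero. Let $u=(w(x_1),\dots,w(x_N))$. Since $\Omega_x$ has a pole along $E$, we have $u\neq0$. Choose monomial coordinates $\xi_1,\dots,\xi_N$ on $T$ with $w(\xi_1)>0$ and $w(\xi_j)=0$ for $j>1$. The residue of $\Omega_x$ along $E$ is the restriction of
\[
\pm\, w(\xi_1)\,\dlog \xi_2\wedge\dots\wedge\dlog\xi_N.
\]
It is nonzero, so $\xi_2,\dots,\xi_N$ are algebraically independent on $E$. Hence $w$ of a Laurent polynomial is the minimum of $w$ over its monomials. In particular $w(f_i)=-\trop f_i(-u)$, and the claim follows from Proposition \ref{prop:proper}(2).

There are now two cases. If $D$ is one of the divisors $f_i=0$ or $f_i=\infty$, then $a_D=0$, and \eqref{eq:order} gives $w(1/J)\geq0$. Otherwise $a_D=1$ and all $w(f_i)$ vanish. Then $a_E\geq1$ by the claim, so $w(1/J)\geq1-e$. In both cases $w(1/J)/e>-1$.

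Extend $v$ to an algebraic closure of $L$. The valuation of each conjugate of $1/J$ is one of the numbers $w(1/J)/e$ above. So $v(\Tr_{K/L}(1/J))>-1$. Since $v$ takes integer values on $L^\times$, the trace has no pole along $D$.
\end{proof}

\subsection{The sign of the Jacobian}
The next lemma is the first place where complex points are used.

\begin{lemma}\label{lem:sign}
If $f$ is a criterion, then $J$ does not take both positive and negative values on $P$.
\end{lemma}

\begin{proof}
Put $g(u)=f(e^u)$. This is an entire map $\C^N\to\C^N$ that sends $\R^N$ into $P$. For real $u$, the determinant of its derivative $Dg(u)$ has the sign of $J(e^u)$. Let $u_0,u_1\in\R^N$ be points where this determinant is nonzero, and let $S$ be the segment joining them. For $u\in S$ and $\varepsilon>0$, define
\[
\Phi_{u,\varepsilon}:S^{N-1}\to\R^N,\qquad
\Phi_{u,\varepsilon}(w)=\varepsilon^{-1}\im g(u+\sqrt{-1}\,\varepsilon w).
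\]
Choose $\varepsilon<\pi$ so small that all coordinates of $g(u+\sqrt{-1}\,\varepsilon w)$ have positive real part, for all $u\in S$ and $w\in S^{N-1}$. The point $\exp(u+\sqrt{-1}\,\varepsilon w)$ is not in $P$. Since $f$ is a criterion, its image is not in $P$ either, so $\Phi_{u,\varepsilon}(w)\neq0$.

Thus $\Phi_{u_0,\varepsilon}$ and $\Phi_{u_1,\varepsilon}$ are homotopic as maps to $\R^N\setminus\{0\}$, for all small $\varepsilon$. As $\varepsilon\to0$, they converge uniformly to the restrictions of the invertible linear maps $Dg(u_0)$ and $Dg(u_1)$. These restrictions are therefore homotopic too, so the two determinants have the same sign.
\end{proof}

\subsection{Birationality}

\begin{thm}\label{thm:birational}
Let $f=(f_1,\dots,f_N)$ be positive Laurent polynomials.
\begin{enumerate}
\item If $f$ is a criterion, then $f_1,\dots,f_N$ generate $K$.
\item If $f$ is a real criterion that generates $K$, then $J$ is a nonzero constant, and $f:P\to P$ is a diffeomorphism.
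\end{enumerate}
\end{thm}

\begin{proof}
We begin with an observation valid in both cases. If $J$ has no zero on $P$, then $f:P\to P$ is a local diffeomorphism. It is proper by Proposition \ref{prop:proper}(3), so it is a covering map. Since $P$ is contractible, it is a diffeomorphism.

Let $c=\Tr_{K/L}(1/J)$, which is a constant by Proposition \ref{prop:trace}. In case (2) we have $K=L$, so $1/J=c$, and the observation applies.

Now suppose that $f$ is a criterion. There is a dense Zariski open set $V\subset(\C^\times)^N$ over which $f:T\to\C^N$ is finite and \'etale of degree $d$. For $p\in P\cap f^{-1}(V)$ we have
\[
\sum_{z\in T,\ f(z)=f(p)}\frac1{J(z)}=c.
\]
All $d$ points $z$ in this sum lie in $P$, because $f$ is a criterion. By Lemma \ref{lem:sign}, the summands are nonzero real numbers of the same sign. Hence $c\neq0$ and $|J(p)|\geq1/|c|$.

The set $P\cap f^{-1}(V)$ is dense in $P$, so this inequality holds on all of $P$. By the observation, $f$ is injective on $P$. The sum above thus has a single term, and $d=1$.
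\end{proof}

The non-vanishing of $J$ in this proof is an analogue of the theorem of Kummer and Shamovich that real fibered morphisms of smooth varieties are unramified at real points \cite{KS}.

\begin{example}
In Example \ref{ex:running}, the cluster $(x_3,x_4)$ has $J=1$. The pair $(x_3,x_5)$ has $J=x_4/(x_3x_5)$, which is positive on $P$ but not constant.
\end{example}

\section{Comparison of tori}\label{sec:tori}

From now on, $\wB$ satisfies the hypothesis of the Main Theorem. The goal of this section is to promote the birational map of Theorem \ref{thm:birational} to a torus chart.

For a seed $t$, let $\cL(t)\subset K$ be the ring of Laurent polynomials in its extended cluster, and call $\operatorname{Spec}\cL(t)$ a \emph{cluster torus}. The \emph{upper cluster algebra} is $\cU=\bigcap_t\cL(t)$. Frozen variables are invertible in $\cU$, and $\cL(t)$ is the localization of $\cU$ at the variables of $t$.

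\subsection{Prime elements}
The following lemma is known; see \cite{GLS} for units and irreducibility, and \cite{CKQ} for factoriality. We include the short proof.

\begin{lemma}\label{lem:ufd}
The ring $\cU$ is factorial, and every mutable cluster variable is prime in it. Its units are the nonzero scalar multiples of Laurent monomials in the frozen variables. For each prime $\pi\in\cU$, the ring $\cU_{(\pi)}$ is the local ring of a prime divisor on some cluster torus.
\end{lemma}

\begin{proof}
Mutation preserves the greatest common divisor of each column of $\wB$, and it preserves the rank by (A2). So we may argue in any seed $t$, whose variables we denote by $x_i$.

Let $k\leq r$. Since the $k$th column is primitive, the exchange binomial $M_++M_-$ is a monomial times $1+\xi$, where $\xi$ belongs to a system of monomial coordinates. Hence $x_k=(M_++M_-)/x_k'$ is prime in $\cL(\mu_kt)$. In particular, it is not a unit of $\cU$.

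Suppose that $x_k$ divides $ab$ in $\cU$. Then, say, $a/x_k\in\cL(\mu_kt)$. The element $x_k$ is a unit in $\cL(t)$ and in $\cL(\mu_jt)$ for $j\neq k$. By (A2), $a/x_k\in\cU$. Thus $x_k$ is prime in $\cU$.

A nonzero element of $\cU$ is divisible by only finitely many powers of $x_k$, since this holds in $\cL(\mu_kt)$. Inverting the primes $x_1,\dots,x_r$ gives the factorial ring $\cL(t)$. By Nagata's criterion, $\cU$ is factorial.

A unit of $\cU$ is a unit of $\cL(t)$, hence a scalar times a monomial. It cannot involve the pairwise non-associated primes $x_1,\dots,x_r$. Finally, a prime $\pi$ associated to $x_k$ remains prime in $\cL(\mu_kt)$, and a prime associated to none of $x_1,\dots,x_r$ remains prime in $\cL(t)$. This gives the last assertion.
\end{proof}

\subsection{The torus of a criterion}

\begin{thm}\label{thm:torus}
Let $f_1,\dots,f_N\in\cU$ be positive Laurent polynomials that form a real criterion and generate $K$. Suppose that $f_{r+1},\dots,f_N$ are the frozen variables, and that $f_1,\dots,f_r$ are prime in $\cU$. Then
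\[
\cU[f_1^{-1},\dots,f_N^{-1}]=\C[f_1^{\pm1},\dots,f_N^{\pm1}].
\]
\end{thm}

\begin{proof}
Write $\cU_f$ for the left side and $\cL_f$ for the right side. We must show that $\cU\subset\cL_f$. Let $0\neq g\in\cU$, and write $g=a/b$ with $a$ and $b$ coprime in $\cL_f$. Suppose that $b$ has an irreducible factor $h$.

By Lemma \ref{lem:ufd}, the units of $\cU_f$ are scalars times Laurent monomials in the $f_i$. The $f_i$ are algebraically independent, so $h$ is not a unit of $\cU_f$. Hence $h$ is divisible in $\cU_f$ by a prime $\pi\in\cU$ that is not associated to any $f_i$. Let $E$ be the corresponding prime divisor on a cluster torus $T'$. Then $h$ vanishes on $E$, and no $f_i$ vanishes identically on $E$.

The exchange relation shows that a mutation changes the logarithmic volume form of a seed only by a sign. So $\Omega_x$ is regular and nowhere zero on $T'$. By Theorem \ref{thm:birational}(2), the same holds for $\Omega_f$. Therefore the map
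\[
f:\ T'\setminus\{f_1\cdots f_N=0\}\longrightarrow\operatorname{Spec}\cL_f
\]
is \'etale. It sends a dense open subset of $E$ onto a set of dimension $N-1$, which is then dense in the irreducible hypersurface $\{h=0\}$.

Since $h$ does not divide $a$, the function $a$ does not vanish identically on $E$. But $b$ does. So $g$ has a pole along $E$, although it is regular on $T'$. This contradiction shows that $b$ is a unit of $\cL_f$.
\end{proof}

\section{Comparison of cluster variables}\label{sec:variables}

It remains to recognize the torus of Theorem \ref{thm:torus} as a cluster torus. We use the Poisson bracket $\{\cdot,\cdot\}$ on $K$ provided by (A3). Each $\cL(t)$ is closed under this bracket, and hence so is $\cU$.

\subsection{Log-canonical coordinates}

\begin{prop}\label{prop:logcan}
Under the hypotheses of Theorem \ref{thm:torus}, we have $\{f_i,f_j\}\in\C\cdot f_if_j$ for all $i$ and $j$.
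\end{prop}

\begin{proof}
Let $\varphi=\{f_i,f_j\}/(f_if_j)$. By Theorem \ref{thm:torus}, $\varphi=q(f_1,\dots,f_N)$ for a Laurent polynomial $q$. In the initial coordinates,
\[
\varphi=\sum_{k,l}\lambda_{kl}\,\frac{\partial\log f_i}{\partial\log x_k}\,\frac{\partial\log f_j}{\partial\log x_l}.
\]
At a point of $P$, the logarithmic gradient of a positive Laurent polynomial is a convex combination of its exponents. Thus $\varphi$ is bounded on $P$. By Theorem \ref{thm:birational}(2) we have $f(P)=P$, so $q$ is bounded on the whole positive orthant.

If $q$ were not constant, the convex hull of $0$ and its exponents would have a vertex $m\neq0$. Choose $u$ such that $\langle\cdot,u\rangle$ attains its maximum on this polytope only at $m$. Then $|q(e^{tu})|\to\infty$ as $t\to+\infty$, a contradiction.
\end{proof}

\subsection{Compatibility}
The relation between log-canonicity and compatibility is also studied in \cite{Cao}. The implication that we need has a direct proof.

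\begin{lemma}\label{lem:compatible}
Let $z$ and $g$ be mutable cluster variables with $\{z,g\}\in\C\cdot zg$. Then some cluster contains both $z$ and $g$.
\end{lemma}

\begin{proof}
Work in a seed $t$ that contains $z$, with variables $x_i$ and $z=x_k$. Give $\cL(t)$ the $\Q$-grading
\[
\deg x^m=\sum_l\lambda_{kl}m_l,
\]
where $(\lambda_{kl})$ is the matrix of the bracket in this seed. Then $\{x_k,x^m\}=(\deg x^m)\,x_kx^m$, so the hypothesis says that $g$ is homogeneous. By (A3), the two monomials in the exchange relation $x_kx_k'=M_++M_-$ have different degrees.

Write $g=\sum_sc_sx_k^s$, where each $c_s$ is a Laurent polynomial in the other variables. Each $c_s$ is homogeneous. Suppose that $c_s\neq0$ for some $s<0$. Since
\[
g=\sum_sc_s(M_++M_-)^s(x_k')^{-s}
\]
lies in $\cL(\mu_kt)$, the binomial $M_++M_-$ divides $c_s$. In a $\Q$-graded domain, every divisor of a nonzero homogeneous element is homogeneous. This is a contradiction.

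So $x_k$ does not occur in the denominator of $g$, and (A4) applies.
\end{proof}

\subsection{Proof of the Main Theorem}
The implication (1)$\Rightarrow$(2) is (A1).

Assume (2). For each $i$ there is an identity $x_iB_i=A_i$ on $T$, where $A_i$ and $B_i$ are nonzero polynomials in $\cF$ with nonnegative coefficients. At a point where all elements of $\cF$ are positive, $A_i$ and $B_i$ are positive, and hence so is $x_i$. This proves (3).

Assume (3). Then $\cF$ is a real criterion, and $|\cF|=N$ by Proposition \ref{prop:proper}(1). Theorem \ref{thm:birational}(1) gives (4).

Assume (4). Again $|\cF|=N$. By Corollary \ref{cor:frozen}, $\cF$ consists of the $N-r$ frozen variables and $r$ mutable ones. The latter are prime by Lemma \ref{lem:ufd}, so the hypotheses of Theorem \ref{thm:torus} hold. By Proposition \ref{prop:logcan} and Lemma \ref{lem:compatible}, any two of the mutable variables lie in a common cluster. By (A4), all $r$ of them lie in a common cluster. This proves (1).\qed

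\section{Type A: Grassmannians and matrices}\label{sec:typeA}

We now translate the Main Theorem into statements about minors. Two $k$-subsets $I,I'$ of $[n]=\{1,\dots,n\}$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus I'$ and $b,d\in I'\setminus I$. We use two results.

\begin{enumerate}
\item[(i)] For $2\leq k\leq n-2$, the homogeneous coordinate ring of $\Gr(k,n)$ is a cluster algebra with $N=k(n-k)+1$, in which every Pl\"ucker coordinate $\Delta_I$ is a cluster variable \cite{Sc06}.
\item[(ii)] A set of Pl\"ucker coordinates is an extended cluster if and only if it is indexed by a maximal collection of pairwise weakly separated subsets. Every such collection has $k(n-k)+1$ elements \cite{OPS}.
\end{enumerate}

\subsection{Grassmannians}

\begin{cor}\label{cor:grass}
Let $2\leq k\leq n-2$, and let $\cC$ be a collection of at most $k(n-k)+1$ subsets of $[n]$ of size $k$. The following are equivalent:
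\begin{enumerate}
\item $\cC$ is a maximal weakly separated collection.
\item Every Pl\"ucker coordinate is a subtraction-free rational expression in the $\Delta_I$ with $I\in\cC$.
\item If a complex $k\times n$ matrix has $\Delta_I\in\R_{>0}$ for all $I\in\cC$, then all its maximal minors lie in $\R_{>0}$.
\item The statement in \textup{(3)} holds for real matrices, and every Pl\"ucker coordinate is a rational function of the $\Delta_I$ with $I\in\cC$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the rectangles seed as the initial seed; see \cite[Section 6.7]{FWZ}. Its variables are Pl\"ucker coordinates, indexed by the empty rectangle $(0,0)$ and the pairs $(i,j)\in[k]\times[n-k]$. A pair $(i,j)\neq(0,0)$ is mutable when $i<k$ and $j<n-k$.

Column $(i,j)$ of $\wB$ has the entry $\pm1$ in row $(i+1,j+1)$. Its other nonzero entries lie in rows $(i',j')$ with $i'+j'<i+j+2$. So $\wB$ has a triangular $r\times r$ submatrix with diagonal entries $\pm1$, and the Main Theorem applies.

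By the Laurent phenomenon, inverting the initial variables in the coordinate ring gives $\C[T]$. So every point of $T$ is the Pl\"ucker vector of a complex matrix, and every real point is the Pl\"ucker vector of a real matrix. Since the initial variables are Pl\"ucker coordinates, each of (2), (3) and (4) implies the corresponding condition of the Main Theorem. Hence each implies (1), by (ii).

Conversely, (1) implies that every Pl\"ucker coordinate is a positive Laurent polynomial in the $\Delta_I$ with $I\in\cC$, by (ii) and (A1). This gives (2), (3) and (4).
\end{proof}

\subsection{Matrices}
Let $A$ be an $m\times n$ matrix. For $R\subset[m]$ and $S\subset[n]$ of equal size, let $\Delta_{R,S}(A)$ be the corresponding minor, and put
\[
I(R,S)=S\cup\{m+n+1-i:\ i\in[m]\setminus R\}\subset[m+n].
\]

\begin{cor}\label{cor:matrices}
Let $m,n\geq2$, and let $\mathcal M$ be a set of at most $mn$ nonempty minors. The following are equivalent:
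\begin{enumerate}
\item Every complex $m\times n$ matrix whose minors in $\mathcal M$ lie in $\R_{>0}$ is totally positive.
\item We have $|\mathcal M|=mn$, and the sets $I(R,S)$ with $\Delta_{R,S}\in\mathcal M$ are pairwise weakly separated.
\end{enumerate}
\end{cor}

\begin{proof}
There is a standard antidiagonal $m\times m$ matrix $Z$, with nonzero entries $\pm1$, such that $\Delta_{R,S}(A)=\Delta_{I(R,S)}(A\,|\,Z)$ for all $R$ and $S$. Put $I_0=I(\emptyset,\emptyset)$, so that $\Delta_{I_0}(A\,|\,Z)=1$.

A complex $m\times(m+n)$ matrix with $\Delta_{I_0}>0$ has the form $g\cdot(A\,|\,Z)$ with $\det g>0$. So (1) holds if and only if the sets $I(R,S)$, together with $I_0$, satisfy Corollary \ref{cor:grass}(3). The set $I_0$ is an interval, so it is weakly separated from every $m$-subset. The result follows from Corollary \ref{cor:grass} and (ii).
\end{proof}

\appendix

\section{Notation and conventions}\label{app:notation}

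We use cluster algebras of geometric type as in \cite{FZ02,BFZ05}, with scalars extended to $\C$. For a seed $t$ with matrix $\wB=(b_{ik})$ and an index $k\leq r$, the mutated seed $\mu_kt$ replaces $x_k$ by $x_k'$, where
\[
x_kx_k'=M_++M_-,\qquad M_\pm=\prod_{i=1}^Nx_i^{\max(\pm b_{ik},0)}.
\]
The proof of the Main Theorem uses the following published results.

\begin{enumerate}
\item[(A1)] Every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every extended cluster \cite{FZ02,LS,GHKK}.

\item[(A2)] Mutation preserves the rank of $\wB$. If this rank is $r$, then for every seed $t$,
\[
\cU=\cL(t)\cap\cL(\mu_1t)\cap\dots\cap\cL(\mu_rt).
\]
See \cite[Lemma 3.2 and Corollary 1.9]{BFZ05}.

\item[(A3)] If $\wB$ has rank $r$, there is a Poisson bracket on $K$ with the following property. In every seed, $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ for a skew-symmetric rational matrix $\Lambda=(\lambda_{ij})$ that depends on the seed, and $\wB^{\,T}\Lambda=(D\ \ 0)$ with $D$ an invertible diagonal matrix. See \cite{GSV} and \cite[Section 3]{BZ}.

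\item[(A4)] Let $x_k$ be a mutable variable of a seed $t$, and let $g$ be a mutable cluster variable. If no negative power of $x_k$ occurs in the expansion of $g$ in $\cL(t)$, then $x_k$ and $g$ lie in a common cluster. A set of mutable cluster variables, any two of which lie in a common cluster, is contained in a cluster. See \cite[Theorems 11 and 13]{CL}.
\end{enumerate}

\section{A real criterion that is not a cluster}\label{app:real}

Consider the Kronecker quiver with principal coefficients $p_1,p_2$. Here $N=4$, the hypothesis of the Main Theorem holds, and the initial exchange relations are
\[
x_1x_1'=p_1+x_2^2,\qquad x_2x_2'=1+p_2x_1^2.
\]
Let $\cF=\{x_1',x_2',p_1,p_2\}$. At a real point of $T$ where these four functions are positive, both right sides are positive, so $x_1$ and $x_2$ are positive. Thus $\cF$ is a real criterion.

Now take $p_1=p_2=1$ and $x_1=x_2=\zeta$, where $\zeta=e^{\pi\sqrt{-1}/3}$. Since $1+\zeta^2=\zeta$, all four functions equal $1$ at this point, which is not in $P$. So $\cF$ is not a criterion, and hence not an extended cluster.

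\end{document}
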